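\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[vmargin=25mm,hmargin=32mm]{geometry}
\usepackage{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BL}{\CR_{\rm BL}}
\newcommand{\TL}{\CR_{\rm TL}}
\newcommand{\LL}{\CR_{\rm LL}}
\newcommand{\HS}{\CR_{\rm HS}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{definition}[thm]{Definition}

\title{\textbf{Size Thresholds for Polychromatic Colorings\\ of Unbounded Rectangles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekan and Ueckerdt showed that no constant $m$ allows every finite point set to be $2$-colored without a monochromatic bottomless rectangle or horizontal strip on $m$ points.
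We prove the optimal quantitative form of their theorem: for $n$ points and $k$ colors, the range size from which on all $k$ colors can be guaranteed is $\Theta(k+\log\log n)$.
We also show that the answer changes exponentially when the strips may be closed on one side.
This gives explicit non-$2$-colorable $m$-uniform hypergraphs defined by axis-aligned rectangles on only $2^{O(m^2\log m)}$ points.
The earlier constructions, explicit or random, have doubly exponential size.
\end{abstract}

\section{Introduction}

Let $V\subset\RR^2$ be finite and let $\CR$ be a family of subsets of the plane, called \emph{ranges}.
A set of the form $V\cap R$ is \emph{captured} by the range $R$, and the captured sets of size $m$ are the hyperedges of the \emph{range capturing hypergraph} $\HH(V,\CR,m)$.
A $k$-coloring of $V$ is \emph{polychromatic} for this hypergraph if all $k$ colors occur in each hyperedge.

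For some range families, a value of $m$ depending only on $k$ guarantees such a coloring.
For others, including the axis-aligned rectangles, $m$ has to grow with $|V|$ even for two colors.
We ask how fast.

\begin{quest}\label{q:main}
Given $\CR$, $k$ and $n$, determine the least $m=m_\CR(k,n)$ such that every set $V$ of at most $n$ points has a $k$-coloring in which each range with at least $m$ points of $V$ contains all $k$ colors.
\end{quest}

All ranges in this paper can be shrunk point by point, so this is the same as asking for a polychromatic coloring of $\HH(V,\CR,m)$.
The usual parameter is $m_\CR(k)=\sup_n m_\CR(k,n)$.
Merging colors shows that $m_\CR(k,n)\geq m_\CR(2,n)$ for $k\geq2$, and clearly $m_\CR(k,n)\geq k$ for $n\geq k$.

\subsection{Related Work}

We refer to~\cite{survey} for an overview of the area.
The families that concern us are the \emph{bottomless rectangles} $\BL$, of the form $[a,b]\times(-\infty,c]$, their mirror images, the \emph{topless rectangles} $\TL$, the \emph{leftless rectangles} $\LL$, of the form $(-\infty,c]\times[a,b]$, and the \emph{horizontal strips} $\HS$.
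The following bounds do not depend on $n$.
\begin{itemize}
\item For $\BL$ we have $m(k)\leq 3k-2$, by Asinowski et al.~\cite{Asi13}.
\item For $\BL\cup\TL$ we have $m(k)\leq 6k-3$, by Planken and Ueckerdt~\cite{PU23}.
\item For all axis-aligned quadrants and strips together we have $m(k)\leq 10k-1$, by Chekan and Ueckerdt~\cite{CU21}.
\end{itemize}
In the next two cases it is known that $m(2)=\infty$.
\begin{itemize}
\item For all axis-aligned rectangles this is due to Chen, Pach, Szegedy and Tardos~\cite{CPST09}, who use random point sets and allow any fixed number of colors.
Pach and Tardos~\cite{PT13} use such sets to show that the bound $O(\varepsilon^{-1}\log\log\varepsilon^{-1})$ on $\varepsilon$-nets from~\cite{AES10} is tight.
Both arguments need $n$ to be doubly exponential in $m$.
\item For $\BL\cup\HS$ this is the main theorem of Chekan and Ueckerdt~\cite{CU21}.
Their construction is explicit and has $2^{m^{\Theta(m)}}$ points, which gives $m(2,n)=\Omega(\log\log n/\log\log\log n)$.
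Dam\'asdi~\cite{Dam26} recently extended it to rectangles and any number of colors; for two colors the size remains $2^{m^{\Theta(m)}}$.
\end{itemize}
In both cases a random coloring gives $m(k,n)=O(k\log n)$.
We are not aware of an earlier upper bound $o(\log n)$, or an earlier lower bound $\omega(\log\log n)$, on $m(2,n)$ in either case.
For recent progress in the different regime of rectangles with two points and many colors, see Tomon~\cite{Tom26}.

\subsection{Our Results}

First, we answer Question~\ref{q:main} for the family of Chekan and Ueckerdt, up to absolute constant factors and in the whole range of parameters.

\begin{thm}\label{thm:strips}
For $\CR=\BL\cup\HS$, all $k\geq 2$ and all $n\geq\max(k,4)$ we have
\[
m_\CR(k,n)=\Theta(k+\log\log n).
\]
\end{thm}

As a consequence, we obtain the order of $m(k,n)$ for every union of the eight axis-aligned families classified in~\cite{CU21}; see Corollary~\ref{cor:all}.

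Theorem~\ref{thm:strips} and the size of $\varepsilon$-nets both suggest that $\log\log n$ should also be the answer for $2$-coloring with respect to all rectangles.
Our second result shows that this is far from true.

\begin{thm}\label{thm:sides}
For every power of two $m\geq2$ there is an explicit set of at most $(8m)^{39m^2}$ points such that, in every red-blue coloring, some bottomless rectangle captures $m$ points that are all red, or some leftless rectangle captures $m$ points that are all blue.

Consequently, for $\CR=\BL\cup\LL$, and for $\CR$ the family of all axis-aligned rectangles,
\[
m_\CR(2,n)=\Omega\Bigl(\sqrt{\log n/\log\log n}\Bigr).
\]
\end{thm}

Together with the random coloring, this shows that $m(2,n)=(\log n)^{\Theta(1)}$ for rectangles.
We do not determine the exponent, which lies between $1/2$ and $1$.

Section~\ref{sec:programs} contains a realization lemma that does the geometric work for both lower bounds.
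These are proved in Sections~\ref{sec:lower-strips} and~\ref{sec:lower-sides}.
The upper bound of Theorem~\ref{thm:strips} is proved in Section~\ref{sec:upper}.

\paragraph{Assumptions and Notation.}
No two points of $V$ share an $x$- or a $y$-coordinate.
Logarithms are binary, and $[n]=\{1,\dots,n\}$.
In a rooted forest every vertex counts as its own ancestor.
A \emph{preorder} of a forest lists its vertices in the order in which some depth-first search first visits them.

\section{Realizing Two Range Families at Once}\label{sec:programs}

We describe our point sets by programs that operate on stacks.

\begin{definition}
Fix a finite linearly ordered set of \emph{columns}, each with an initially empty stack.
A \emph{program} is a finite sequence of instructions of two kinds.
\begin{itemize}
\item \emph{Push $F$}, where $F$ is a rooted forest on some of the columns, and the order of these columns is a preorder of $F$.
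This creates one new point on top of the stack of each column of $F$.
The new points form a \emph{row}, which inherits the forest structure of $F$.
\item \emph{Pop $c$}, which removes the top point from the non-empty stack of column $c$.
\end{itemize}
The \emph{points of the program} are all points that it ever creates.
\end{definition}

The next lemma applies the realization of tree paths by quadrants, as used in~\cite{CU21}, to all rows and columns simultaneously.

\begin{lem}\label{lem:realize}
The points of a program can be placed in the plane so that
\begin{enumerate}[(a)]
\item the content of any stack at any time is captured by a bottomless rectangle,
\item every row is captured by a horizontal strip, and
\item the ancestors of any point in its row are captured by a leftless rectangle.
\end{enumerate}
\end{lem}

\begin{proof}
Given a preorder $\preceq$ of a forest, let $\preceq^*$ be the preorder obtained by reversing the order of the roots and of the children of each vertex.
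The two orders disagree on a pair exactly if neither vertex is an ancestor of the other.
Hence
\begin{equation}\label{eq:ancestor}
u\text{ is an ancestor of }v\quad\Longleftrightarrow\quad u\preceq v\text{ and }u\preceq^* v.
\end{equation}
Each row is a forest with a preorder given by the columns.
The points of a column also form a forest, in which the parent of a point is the point directly beneath it on the stack.
The order of creation is a preorder of this forest.

Order all points from left to right by column, and within a column by its order $\preceq^*$.
Order them from bottom to top by the creation time of their row, and within a row by its order $\preceq^*$.
Use the two ranks as coordinates.
Then (b) is immediate.

Within one column or one row, the two coordinate orders are $\preceq$ and $\preceq^*$.
Consider the bottomless rectangle with top right corner $v$ whose left side passes through the leftmost point of the column of $v$.
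By~\eqref{eq:ancestor} it captures the ancestors of $v$ in its column, which is the content of the stack whenever $v$ is on top.
This gives (a).
For (c), take the leftless rectangle with top right corner $v$ whose bottom side passes through the lowest point of the row of $v$.
\end{proof}

\section{Unions of Unbounded Rectangles}

\subsection{Small Sets with no Polychromatic Coloring: Bottomless Rectangles and Horizontal Strips}\label{sec:lower-strips}

As in~\cite{CU21}, a strip forces a red point, and we prepare a continuation for each position that this point may take.
We save points by reusing columns in which the red point did not appear.

\begin{thm}\label{thm:lower-strips}
For every $m\geq2$ there is a set $V$ of at most $m^{4^m}$ points for which $\HH(V,\BL\cup\HS,m)$ has no polychromatic $2$-coloring.
\end{thm}

\begin{proof}
We define a recursive procedure, whose input consists of $m$ columns.
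It lists them as $c_1,\dots,c_m$ with non-increasing stack heights $\ell_1\geq\dots\geq\ell_m$.
If $\ell_1=m$, the call is \emph{terminal} and does nothing.
Otherwise it pushes the edgeless forest on $\{c_1,\dots,c_m\}$, and then does the following for $i=1,\dots,m$:
\begin{quote}
call the procedure on $c_1,\dots,c_i$ and $m-i$ columns not used so far, and then pop $c_i$.
\end{quote}
By induction, every call leaves the stacks as it found them.
So the $i$-th subcall receives the heights $\ell_1,\dots,\ell_{i-1},\ell_i+1,0,\dots,0$.
After sorting, the first $i$ of these are at least $\ell_1,\dots,\ell_i$, respectively, and have a larger sum.
Thus the sorted height vector increases lexicographically.

There are $N=\binom{2m-1}{m}<4^m$ non-increasing vectors in $\{0,\dots,m-1\}^m$.
Starting with $m$ empty columns, we therefore get at most $1+m+\dots+m^{N-1}\leq m^N$ non-terminal calls, and at most $m^{N+1}\leq m^{4^m}$ points.
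Order the columns arbitrarily and let $V$ be given by Lemma~\ref{lem:realize}.

Consider a red-blue coloring in which every row contains a red point; otherwise a strip captures $m$ blue points.
Say that a call is \emph{red} if at its start all points on its $m$ stacks are red.
The first call is red.
If a non-terminal call is red and its row has a red point in column $c_i$, then its $i$-th subcall is red.
So some terminal call is red, and a bottomless rectangle captures $m$ red points.
\end{proof}

Since $\log\log m^{4^m}\leq3m$, we get $m(k,n)\geq\max(k,\frac13\log\log n)$.
This is the lower bound of Theorem~\ref{thm:strips}.

\subsection{Smaller Sets with no Polychromatic Coloring: Bottomless and Leftless Rectangles}\label{sec:lower-sides}

The recursion above is exponentially deep because the $i$-th subcall loses the columns $c_{i+1},\dots,c_m$.
If it could keep them, depth $m^2$ would suffice.
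With leftless rectangles a row may be a forest, and so it can treat many columns at once.
We use this to keep replacements for the lost columns, by leaving some subtrees out of each row.
We cannot afford to enumerate which columns are still entirely red, so the subtrees to be left out are chosen by a small family of hash functions in the style of Carter and Wegman~\cite{CW79}.

Let $m\geq2$ be a power of two and let $q=(8m)^3$.
Our \emph{letters} are the polynomials over $\FF_q$ of degree less than $2m$.
They form an alphabet $\Sigma$ of size $t=q^{2m}$.
Fix $S\subset\FF_q$ with $|S|=q/(4m)$.
A \emph{seed} is a triple $\sigma=(\alpha,\beta,\gamma)\in\FF_q^3$, and a letter $f$ is \emph{$\sigma$-spare} if $\beta+\gamma f(\alpha)\in S$.

\begin{lem}\label{lem:hash}
Let $\sigma$ be a uniformly random seed.
Each letter is $\sigma$-spare with probability $1/(4m)$.
If $\mu$ is a probability distribution on $\Sigma$ with $\mu(f)\leq1/(128m^2)$ for all $f$, then the probability that the $\sigma$-spare letters have total mass less than $1/(8m)$ is at most $1/(4m)$.
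\end{lem}

\begin{proof}
Put $p=1/(4m)$.
Conditioned on $\alpha$, each letter is spare with probability $p$, and two letters $f,g$ with $f(\alpha)\neq g(\alpha)$ are spare independently.
Distinct letters agree at $\alpha$ with probability less than $2m/q=1/(256m^2)$.
Hence the mass $Z$ of the spare letters has mean $p$, and
\[
\operatorname{Var}Z\leq p\sum_f\mu(f)^2+\frac{p}{256m^2}\leq\frac{p}{64m^2}=\frac{p^3}{4}.
\]
Chebyshev's inequality gives $\Pr[Z<p/2]\leq p$.
\end{proof}

For a word $z$ over $\Sigma$, we write $|z|$ for its length, $z_j$ for its $j$-th letter, and $z|j$ for its prefix of length $j$.

\begin{definition}\label{def:program}
The columns are the words of lengths $1,\dots,2m$ in lexicographic order, where a word precedes its extensions.
For $J\subseteq[2m]$ and a seed $\sigma$, the forest $F(J,\sigma)$ consists of all words $v$ with $|v|\in J$ such that $v_{i+1}$ is not $\sigma$-spare for any $i\in J$ with $i<|v|$.
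Its ancestor relation is the prefix relation, so the lexicographic order is a preorder.

The procedure $P(D,\ell)$ takes a set $D\subseteq[2m]$ and a vector $\ell\in\{0,\dots,m\}^{2m}$.
If $|D|=m$ or some $\ell_j$ equals $m$, the call is \emph{terminal} and does nothing.
Otherwise, let $J$ consist of the $m$ smallest elements of $[2m]\setminus D$, and proceed as follows, where $e_j$ is the $j$-th unit vector.
\begin{enumerate}
\item For each $j\in J$, call $P(D\cup\{j\},\ell)$.
\item For each seed $\sigma$ in turn, push $F(J,\sigma)$, and then for each $j\in J$ in increasing order:
\begin{quote}
call $P(D,\ell+e_j)$, and then pop all columns of $F(J,\sigma)$ of length $j$.
\end{quote}
\end{enumerate}
Let $V_m$ be the point set that Lemma~\ref{lem:realize} provides for the program $P(\emptyset,0)$.
\end{definition}

Again, every call leaves the stacks as it found them.

\begin{proof}[Proof of Theorem~\ref{thm:sides}]
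The \emph{rank} $\rho=|D|+\sum_j\ell_j$ of a call is its depth in the recursion.
A non-terminal call has rank at most $m-1+2m(m-1)$, so every call has rank less than $2m^2$.
A call has at most $m+mq^3\leq q^4$ subcalls, so there are at most $q^{8m^2}$ calls.
Each pushes at most $q^3$ rows, and there are at most $2t^{2m}=2q^{4m^2}$ columns.
Thus
\[
|V_m|\leq2q^{12m^2+3}\leq q^{13m^2}=(8m)^{39m^2}.
\]

Fix a red-blue coloring of $V_m$ in which no leftless rectangle captures $m$ points that are all blue.
A set $\Lambda\subseteq\Sigma^{2m+1}$ is a \emph{certificate} for a call $P(D,\ell)$ of rank $\rho$ if the following hold.
\begin{enumerate}[(i)]
\item At the start of the call, for all $z\in\Lambda$ and $j\in[2m]$, the stack of $z|j$ consists of exactly $\ell_j$ points, all of them red.
\item For $j\in D$, any two words of $\Lambda$ that agree in their first $j$ letters also agree in letter $j+1$.
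\item $|\Lambda|\geq t^{2m+1}q^{-\rho}$.
\end{enumerate}
The first call has the certificate $\Sigma^{2m+1}$.
For a terminal call with a certificate, (iii) gives $|\Lambda|>t^{2m+1}q^{-2m^2}=t^{m+1}$, while (ii) gives $|\Lambda|\leq t^{2m+1-|D|}$.
Hence $|D|<m$, so some $\ell_j$ equals $m$.
By (i) and Lemma~\ref{lem:realize}(a), a bottomless rectangle then captures $m$ red points.

It remains to show that if a non-terminal call has a certificate $\Lambda$, then one of its subcalls has a certificate.
Let $\Lambda_v$ be the set of words in $\Lambda$ with prefix $v$.
Call a column $v$ \emph{narrow} if $|\Lambda_{vf}|>|\Lambda_v|/(128m^2)$ for some letter $f$.

\smallskip
\emph{Case 1: for some $j\in J$, at least $|\Lambda|/(4m)$ words $z\in\Lambda$ have a narrow prefix $z|j$.}
For each narrow $v$ of length $j$ choose one letter $f$ as above, and let $\Lambda'$ be the union of the sets $\Lambda_{vf}$.
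Then $|\Lambda'|\geq|\Lambda|/(512m^3)=|\Lambda|/q$, and $\Lambda'$ satisfies (ii) also for $j$.
So it is a certificate for the subcall $P(D\cup\{j\},\ell)$.

\smallskip
\emph{Case 2: there is no such $j$.}
Given a seed $\sigma$, say that a column $v$ \emph{splits} if at least $|\Lambda_v|/(8m)$ words of $\Lambda_v$ have a $\sigma$-spare letter in position $|v|+1$.
Call $z\in\Lambda$ \emph{good} if, for every $j\in J$, the prefix $z|j$ splits and $z_{j+1}$ is not $\sigma$-spare.

Choose $z\in\Lambda$ and $\sigma$ uniformly and independently.
For fixed $j\in J$, consider the events that $z|j$ is narrow, that $z|j$ is not narrow and does not split, and that $z_{j+1}$ is spare.
Each has probability at most $1/(4m)$, the first by the case assumption and the others by Lemma~\ref{lem:hash}.
So $z$ is good with probability at least $1/4$.
Fix a seed $\sigma$ with at least $|\Lambda|/4$ good words, and consider the row that our call pushes for $\sigma$.

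If $z$ is good, then its $m$ prefixes $z|j$ with $j\in J$ form a path from a root of $F(J,\sigma)$.
By Lemma~\ref{lem:realize}(c), the row has a red point in one of these columns.
Hence there is a $j\in J$ such that for at least $|\Lambda|/(4m)$ good words $z$, the row has a red point in column $z|j$.
Let $U$ be the set of these prefixes $z|j$, and put
\[
\Lambda'=\{z\in\Lambda : z|j\in U\text{ and }z_{j+1}\text{ is $\sigma$-spare}\}.
\]
All members of $U$ split, so
\[
|\Lambda'|\geq\frac1{8m}\sum_{v\in U}|\Lambda_v|\geq\frac{|\Lambda|}{32m^2}\geq\frac{|\Lambda|}{q}.
\]
We claim that $\Lambda'$ is a certificate for the subcall $P(D,\ell+e_j)$ made for $\sigma$.
We have just shown (iii), and (ii) is inherited from $\Lambda$.
For (i), let $z\in\Lambda'$ and $i\in[2m]$, and compare the stack of $z|i$ at the start of the subcall with its state at the start of our call.
\begin{itemize}
\item If $i\notin J$, the row has no point in this column.
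\item If $i\in J$ and $i<j$, the point of the row has already been popped.
\item If $i=j$, the stack has gained one red point.
\item If $i\in J$ and $i>j$, the row has no point in this column, since $z_{j+1}$ is $\sigma$-spare.
\end{itemize}
This proves (i), and with it the first statement of the theorem.

For the second statement, take the largest power of two $m$ with $(8m)^{39m^2}\leq n$.
On a finite point set, bottomless and leftless rectangles can be replaced by bounded ones.
\end{proof}

\subsection{The Point Sets with Polychromatic Colorings}\label{sec:upper}

We turn to the upper bound of Theorem~\ref{thm:strips}.
We set aside some points for the strips, and leave enough points in every bottomless rectangle to apply the result of~\cite{Asi13}.
For an integer $a$, cut $V$ from bottom to top into \emph{windows} $W_1,\dots,W_r$ of $a$ points each.
Fewer than $a$ topmost points remain and belong to no window.

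\begin{thm}\label{thm:reserve}
There is a constant $C$ with the following property.
Let $n\geq4$, let $|V|\leq n$, and let $a\geq C\log\log n$ be even.
Then there is a set $X\subseteq V$ such that
\begin{enumerate}[(i)]
\item every window contains at least $a/512$ points of $X$, and
\item every bottomless rectangle with at least $4a$ points of $V$ contains at least $a/18$ points of $V\setminus X$.
\end{enumerate}
\end{thm}

The proof has two phases, as in the algorithmic local lemma of Beck~\cite{Beck91} and Alon~\cite{Alon91}.
A random choice takes care of most rectangles, and for each fixed height of the top side, the remaining ones form small components.
These are then handled by a potential in the style of Erd\H{o}s and Selfridge~\cite{ES73}.
The difficulty is that a point can lie in components for very many heights, and a single choice has to serve them all.
This is possible because the influence of a point essentially decreases with the height, which lets us apply the following lemma.
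A \emph{chain} is a family of sets that is totally ordered by inclusion.

\begin{lem}\label{lem:chains}
Given $L$ chains of subsets of a finite set $Y$, there is a set $X\subseteq Y$ with $|X|\geq|Y|/128-384L$ such that $|X\cap A|\leq|A|/64$ for every member $A$ of every chain.
\end{lem}

\begin{proof}
For each chain, order $Y$ so that the members of the chain are initial segments.
Mark each element independently with probability $1/128$.
Reject an element if, for some $i$, it is the $i$-th element in one of the $L$ orders and more than $i/64$ of the first $i$ elements of that order are marked.
Let $X$ consist of the marked elements that are not rejected.
If an initial segment $A$ contained more than $|A|/64$ elements of $X$, the last of them would have been rejected.
By Chernoff's bound, the expected number of rejected elements is at most $L\sum_{i\geq1}e^{-i/384}\leq384L$.
So some outcome gives a large enough $X$.
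\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reserve}]
Put
\[
\Delta=27a^4,\quad u=\lceil4\log n\rceil,\quad Q=\Delta u,\quad H=7a^2Q,\quad L=\lfloor\log H\rfloor+1.
\]
Since $L=O(\log a+\log\log n)$ and $a\geq C$, we can choose $C$ so large that
\begin{equation}\label{eq:constants}
\Delta^4e^{-a/8}\leq\tfrac12\qquad\text{and}\qquad 384L\leq a/512.
\end{equation}

Let $V_s=W_1\cup\dots\cup W_s$.
An \emph{$s$-interval} is a set $I$ of at least $a$ and at most $3a$ points of $V_s$ that are consecutive in the $x$-order of $V_s$.
Note that $I$ meets each window in points that are consecutive in the $x$-order of that window.
The \emph{base} of $I$ is $B(I)=I\cap V_j$, where $j$ is least with $|I\cap V_j|\geq a$.
Thus $a\leq|B(I)|<2a$.
The \emph{top} of $I$ is $T(I)=I\setminus B(I)$.

A bottomless rectangle with at least $4a$ points contains an $s$-interval of size $3a$, where $s$ is the last index such that no point of $W_s$ is above the rectangle.
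So for (ii) it suffices to find $a/18$ points outside $X$ in every $s$-interval of size $3a$.

\paragraph{Phase 1: choosing candidates.}
Number the points of each window from left to right.
Independently for each window $W_j$, let $Y_j$ be the set of its odd-numbered or of its even-numbered points, each with probability $1/2$.
Let $Y=\bigcup_jY_j$.
We will choose $X\subseteq Y$.

Call an $s$-interval $I$ \emph{dangerous} if $|B(I)\setminus Y|<|B(I)|/4$.
A window containing $b$ points of $B(I)$ contributes $\lfloor b/2\rfloor$ or $\lceil b/2\rceil$ to $|B(I)\setminus Y|$, with equal probability.
At most $|B(I)|$ windows contribute, so by Hoeffding's inequality $I$ is dangerous with probability at most $e^{-|B(I)|/8}\leq e^{-a/8}$.

Let $G_s$ be the graph on the $s$-intervals in which two intervals are adjacent if they meet a common window.
It has at most $n^2$ vertices.
An $s$-interval meets at most $3a$ windows, and each point lies in at most $9a^2$ of the $s$-intervals.
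So closed neighborhoods in $G_s$ have size at most $\Delta$.
An \emph{$s$-component} is a component of the subgraph of $G_s$ induced by the dangerous intervals.

Suppose that an $s$-component has more than $Q=\Delta u$ members.
Then we can greedily pick $u$ pairwise non-adjacent members, each after the first at distance two from an earlier one.
Such a set is connected in the square of $G_s$, so it is the vertex set of a walk of length less than $2u$ in that square.
Hence $G_s$ has at most $n^2\Delta^{4u}$ sets of this kind.
The intervals in such a set share no window, so they are all dangerous with probability at most $e^{-au/8}$.
By~\eqref{eq:constants}, the probability that this happens for some set and some $s$ is at most $n^32^{-u}<1$.
We fix $Y$ so that, for every $s$, every $s$-component has at most $Q$ members.

\paragraph{Phase 2: choosing among the candidates.}
We choose sets $X_j\subseteq Y_j$ for $j=1,\dots,r$ in this order, and put $X=\bigcup_jX_j$.
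A point $p\in W_j$ is \emph{alone} in $I$ if $p\in T(I)$ and $I\cap W_j=\{p\}$.
Give each dangerous interval $I$ the initial weight $w_0(I)=2^{-|T(I)|}$, and let
\[
w_j(I)=w_{j-1}(I)\cdot
\begin{cases}
4&\text{if a point of $X_j$ is alone in $I$,}\\
1/2&\text{if a point of $Y_j\setminus X_j$ is alone in $I$,}\\
1&\text{otherwise.}
\end{cases}
\]
We maintain the following invariant for every $s$ and every $s$-component $K$, where $\nu_j(K)$ is the number of windows among $W_1,\dots,W_j$ that meet a member of $K$:
\begin{equation}\label{eq:invariant}
\sum_{I\in K}w_j(I)\leq Q+2a\,\nu_j(K).
\end{equation}
It holds for $j=0$.
As $\nu_j(K)\leq3aQ$, its right-hand side is at most $H$.

Suppose that~\eqref{eq:invariant} holds for $j-1$.
For $p\in Y_j$ and $j\leq s\leq r$, let $\varphi_s(p)$ be the sum of $w_{j-1}(I)$ over the dangerous $s$-intervals $I$ in which $p$ is alone.
These lie in a single $s$-component, so $\varphi_s(p)\leq H$.
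The key property is that
\begin{equation}\label{eq:monotone}
\varphi_{s'}(p)\leq4\varphi_s(p)\qquad\text{for }j\leq s\leq s'\leq r.
\end{equation}
To see this, let $I'$ contribute to $\varphi_{s'}(p)$ and put $I=I'\cap V_s$.
Since $p\in T(I')$, we have $B(I')\subseteq V_{j-1}$.
So $I$ is an $s$-interval with the same base, and it contributes to $\varphi_s(p)$.
The points of $I'\setminus I$ lie in windows after $W_j$, whence $w_{j-1}(I')=2^{-|I'\setminus I|}w_{j-1}(I)$.
Given $I$, the interval $I'$ is determined by the numbers $b$ and $c$ of its points to the left and to the right of all of $I$, and $|I'\setminus I|\geq b+c$.
Now~\eqref{eq:monotone} follows from $\sum_{b,c\geq0}2^{-b-c}=4$.

Let $\psi_s(p)=\max_{s'\geq s}\varphi_{s'}(p)$.
This is non-increasing in $s$, is less than $2^L$, and satisfies $\varphi_s\leq\psi_s\leq4\varphi_s$.
For each $\ell\in\{0,\dots,L-1\}$, the sets
\[
A_{\ell,s}=\{p\in Y_j:\psi_s(p)\geq2^\ell\},\qquad j\leq s\leq r,
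\]
form a chain.
Let $X_j$ be given by Lemma~\ref{lem:chains} for these $L$ chains.
By~\eqref{eq:constants}, we have $|X_j|\geq a/256-384L\geq a/512$, which is (i).

Every real $\psi\in[0,2^L)$ satisfies $\psi-1\leq\sum_{\ell\geq0:\,2^\ell\leq\psi}2^\ell\leq2\psi$.
Therefore, for every $s\geq j$,
\begin{align*}
\sum_{p\in X_j}\varphi_s(p)
&\leq|X_j|+\sum_\ell2^\ell|X_j\cap A_{\ell,s}|
\leq\frac a2+\frac1{64}\sum_\ell2^\ell|A_{\ell,s}|\\
&\leq\frac a2+\frac1{32}\sum_{p\in Y_j}\psi_s(p)
\leq\frac a2+\frac18\sum_{p\in Y_j}\varphi_s(p).
\end{align*}
At most one $s$-component has a member that meets $W_j$, and none does if $s<j$.
Only the weight of this component can change, and the change is
\[
3\sum_{p\in X_j}\varphi_s(p)-\frac12\sum_{p\in Y_j\setminus X_j}\varphi_s(p)
=\frac72\sum_{p\in X_j}\varphi_s(p)-\frac12\sum_{p\in Y_j}\varphi_s(p)\leq2a.
\]
So~\eqref{eq:invariant} holds for $j$.

\paragraph{Verifying (ii).}
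Let $I$ be an $s$-interval of size $3a$.
If $I$ is not dangerous, then it has at least $a/4$ points outside $Y$, and hence outside $X$.
Otherwise, let $\tau=|T(I)|>a$, and let $h$ be the number of points of $X$ that are alone in $I$.
By~\eqref{eq:invariant},
\[
2^L>w_r(I)\geq2^{-\tau}\,4^h\,2^{-(\tau-h)}=2^{3h-2\tau},
\]
and so $\tau-h>(\tau-L)/3\geq a/6$.
Each of the other $\tau-h$ points of $T(I)$ is either alone and outside $X$, or lies in a window that contains $b\geq2$ points of $T(I)$.
At least $\lfloor b/2\rfloor\geq b/3$ of those $b$ points are outside $Y$.
Thus $I$ has at least $(\tau-h)/3\geq a/18$ points outside $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strips}]
The lower bound was shown in Section~\ref{sec:lower-strips}.
For the upper bound, let $a$ be the least even integer with $a\geq\max(512k,\,C\log\log n)$, and take $X$ from Theorem~\ref{thm:reserve}.
Color $X$ so that every window receives all $k$ colors.
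By~\cite{Asi13}, we can color $V\setminus X$ so that every bottomless rectangle with at least $3k-2$ points of $V\setminus X$ contains all $k$ colors.

A horizontal strip with at least $4a$ points of $V$ contains a window.
A bottomless rectangle with at least $4a$ points of $V$ contains at least $a/18\geq3k-2$ points of $V\setminus X$.
Hence $m(k,n)\leq4a$.
\end{proof}

Finally, we make the classification of~\cite{CU21} quantitative.
The pairing of points below is borrowed from the treatment of $\BL\cup\TL$ in~\cite{PU23}.

\begin{cor}\label{cor:all}
Let $\CR$ be the union of a non-empty selection from the following eight families: the four types of axis-aligned quadrants, the vertical strips, $\HS$, $\BL$ and $\TL$.
Let $k\geq2$ and $n\geq\max(k,4)$.
If the selection includes $\HS$ and at least one of $\BL$ and $\TL$, then $m_\CR(k,n)=\Theta(k+\log\log n)$.
Otherwise, $m_\CR(k,n)=\Theta(k)$.
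\end{cor}

\begin{proof}
Whatever a quadrant or a vertical strip captures is also captured by a bottomless or a topless rectangle.
So the second case follows from the bound $6k-3$ of~\cite{PU23} if $\HS$ is not selected, and from the bound $10k-1$ of~\cite{CU21} if it is.

In the first case, the lower bound follows from Theorem~\ref{thm:strips} and symmetry, and it suffices to prove the upper bound for $\BL\cup\TL\cup\HS$.
Group $V$ from left to right into consecutive pairs.
Put the upper point of each pair into $V^+$ and all other points into $V^-$.
With $m=m_{\BL\cup\HS}(k,n)$, color $V^-$ for $\BL\cup\HS$ and $V^+$ for $\TL\cup\HS$.

The vertical sides of a rectangle separate at most two pairs, and at most one point is unpaired.
So a bottomless rectangle with at least $2m+3$ points of $V$ has at least $m$ points of $V^-$, and a topless one has at least $m$ points of $V^+$.
A horizontal strip with that many points has at least $m$ points in one of the two sets.
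Thus $m_\CR(k,n)\leq2m+3$.
\end{proof}

\section*{Conclusions}

For two colors, unions of unbounded axis-aligned rectangles show at least three kinds of behavior.
The threshold $m(2,n)$ is bounded for $\BL\cup\TL$, it is $\Theta(\log\log n)$ for $\BL\cup\HS$, and it lies between two powers of $\log n$ for $\BL\cup\LL$.
In the last case, and for all axis-aligned rectangles, the gap between $\sqrt{\log n/\log\log n}$ and $\log n$ remains open.
Is the random coloring optimal up to a constant factor?

Theorem~\ref{thm:sides} improves the results of~\cite{CPST09,Dam26} only for two colors.
Are there, for every fixed $c\geq3$, sets of $2^{m^{O(1)}}$ points in which every $c$-coloring has a monochromatic rectangle with $m$ points?
This would require more ranges than we use.
Indeed, $\BL$ and $\LL$ each admit polychromatic $3$-colorings for $m\geq7$, so by a lemma of Dam\'asdi and P\'alv\"olgyi (see~\cite{survey}) their union can be $3$-colored without a monochromatic range of that size.

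\begin{thebibliography}{99}\small

\bibitem{Alon91}
N.~Alon.
A parallel algorithmic version of the local lemma.
\emph{Random Struct. Algorithms}, 2:367--378, 1991.

\bibitem{AES10}
B.~Aronov, E.~Ezra, and M.~Sharir.
Small-size $\varepsilon$-nets for axis-parallel rectangles and boxes.
\emph{SIAM J. Comput.}, 39:3248--3282, 2010.

\bibitem{Asi13}
A.~Asinowski, J.~Cardinal, N.~Cohen, S.~Collette, T.~Hackl, M.~Hoffmann, K.~Knauer, S.~Langerman, M.~Laso\'n, P.~Micek, G.~Rote, and T.~Ueckerdt.
Coloring hypergraphs induced by dynamic point sets and bottomless rectangles.
In \emph{Proc. WADS}, 2013. arXiv:1302.2426.

\bibitem{Beck91}
J.~Beck.
An algorithmic approach to the Lov\'asz local lemma.~I.
\emph{Random Struct. Algorithms}, 2:343--365, 1991.

\bibitem{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{J. Comput. Syst. Sci.}, 18:143--154, 1979.

\bibitem{CU21}
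V.~Chekan and T.~Ueckerdt.
Polychromatic colorings of unions of geometric hypergraphs.
arXiv:2112.02894, 2021.

\bibitem{CPST09}
X.~Chen, J.~Pach, M.~Szegedy, and G.~Tardos.
Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles.
\emph{Random Struct. Algorithms}, 34:11--23, 2009.

\bibitem{Dam26}
G.~Dam\'asdi.
Coloring questions on axis-parallel rectangles and arithmetic progressions.
arXiv:2602.18235, 2026.

\bibitem{survey}
G.~Dam\'asdi, B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi, and G.~T\'oth.
Coloring geometric hypergraphs: a survey.
arXiv:2512.09509, 2025.

\bibitem{ES73}
P.~Erd\H{o}s and J.~L. Selfridge.
On a combinatorial game.
\emph{J. Combin. Theory Ser.~A}, 14:298--301, 1973.

\bibitem{PT13}
J.~Pach and G.~Tardos.
Tight lower bounds for the size of epsilon-nets.
\emph{J. Amer. Math. Soc.}, 26:645--658, 2013.

\bibitem{PU23}
T.~Planken and T.~Ueckerdt.
Polychromatic colorings of geometric hypergraphs via shallow hitting sets.
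arXiv:2310.19982, 2023.

\bibitem{Tom26}
I.~Tomon.
Box-Delaunay graphs of large chromatic number.
arXiv:2609.01439, 2026.

\end{thebibliography}

\end{document}
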